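# MODULI SPACES OF ELLIPTIC SURFACES WITH LARGE HIGHER HOMOTOPY GROUPS

Claude

*Autonomous unpublished manuscript*

**Introduction.** The moduli stack of elliptic curves is the quotient of the upper half-plane by $SL(2,\mathbf Z)$. In particular it is aspherical, so that its homotopy type is determined by its fundamental group. One dimension higher, consider elliptic surfaces over $\mathbf P^1$ with a section and with Euler number $12n$, $n\ge 1$. They are rational for $n=1$, are K3 surfaces for $n=2$, and have Kodaira dimension one for $n\ge3$. Two of their moduli stacks are complements of discriminants:

- $\mathcal W_n$ classifies the surfaces whose fibres are all irreducible, or equivalently the smooth Weierstrass fibrations;
- $\mathcal N_n\subset\mathcal W_n$ classifies the surfaces with $12n$ nodal fibres.

Both have dimension $10n-2$. The $K(\pi,1)$ problem for these stacks asks whether they are aspherical.

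Much is known about their fundamental groups. M. Lönne **[15]** proposed to extend the monodromy theory of elliptic curves to these moduli problems, and found a presentation of $\pi_1(\mathcal W_n)$. The mapping class groups and braid groups attached to nodal fibrations were studied by B. Farb and E. Looijenga **[6,7]** and by F. Jackson **[12]**. G. Heckman and Looijenga **[10]** described the moduli of rational elliptic surfaces by a ball quotient.

There are also reasons to hope for asphericity. It holds for the discriminant complements of the simple singularities, by P. Deligne's theorem **[4]**. Moreover, $\mathcal W_2$ classifies K3 surfaces amply polarized by the hyperbolic plane, and D. Allcock **[1]** showed that its asphericity follows from his conjecture on the curvature of branched covers. We know of no earlier answer for $\mathcal N_n$, or for $\mathcal W_n$ with $n\ge3$.

We show that the answer is negative in all of these cases.

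**A.** *For every $n\ge1$ and $k\ge2$, the group $\pi_k(\mathcal N_n)$ has a direct summand isomorphic to $\pi_k$ of an infinite bouquet of $4n$-spheres. In particular $\pi_{4n}(\mathcal N_n)$ has infinite rank.*

**B.** *For every $n\ge3$, some group $\pi_k(\mathcal W_n)$ with $k\ge2$ has infinite rank. The group $\pi_1(\mathcal W_n)$ contains a free abelian group of rank $\lfloor 54n/5\rfloor-3$, which exceeds the dimension of $\mathcal W_n$.*

These are Theorems (2.2) and (6.2). We do not decide the two remaining cases $\mathcal W_1$ and $\mathcal W_2$. Allcock's conjecture predicts that the bound $n\ge3$ in B is sharp.

The proof of A uses Lagrange interpolation at the singular fibres to map a finite cover of $\mathcal N_n$ to the complement of a generic hyperplane arrangement. The homotopy type of such a complement was found by A. Hattori **[9]**. Generic arrangements also underlie H. Knörrer's counterexample **[14]** to the $K(\pi,1)$ property for complete intersection singularities.

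For B we use degenerations to the surfaces $y^2=x^3+\prod(t-t_i)^{m_i}$ with $3\le m_i\le 5$. In the cases that matter, their singular points cannot all be deformed independently. Any two of them can, and this is enough to make the local fundamental groups commute. The test of asphericity by large abelian subgroups is familiar from the theory of arrangements (see **[5]**). A related dimension argument was recently applied to strata of differentials in **[3]**. The exceptional behaviour of equations of this form was observed, for other purposes, by F. Pham **[19]** and R. Kloosterman **[13]**.

**1. Weierstrass equations and their moduli.** Let $V_n$ be the space of pairs $(a,b)$ of binary forms of degrees $4n$ and $6n$ over $\mathbf C$. It has dimension $10n+2$. We usually write $a$ and $b$ as polynomials in an affine coordinate $t$. A pair defines the Weierstrass fibration
$$y^2=x^3+a(t)x+b(t),$$
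with discriminant $\Delta=4a^3+27b^2$. It also defines the compact curve
$$\Gamma(a,b):\quad x^3+a(t)x+b(t)=0$$
in the total space of $\mathcal O_{\mathbf P^1}(2n)$. The surface is smooth if and only if $\Gamma(a,b)$ is smooth, and then $\Gamma(a,b)$ has genus $6n-2$.

Let $U_n\subset V_n$ be the set of pairs for which $\Gamma(a,b)$ is smooth. Let $U_n^\circ\subset U_n$ be the set for which $\Delta$ has $12n$ distinct zeros on $\mathbf P^1$. The group $G=GL(2,\mathbf C)/\mu_n$ of automorphisms of $(\mathbf P^1,\mathcal O(n))$ acts on both sets, and
$$\mathcal W_n=[U_n/G],\qquad \mathcal N_n=[U_n^\circ/G]$$
(see **[15,17]**). The homotopy groups of a stack $[U/G]$ are by definition those of the Borel construction $EG\times_GU$. They are the usual orbifold homotopy groups.

**Lemma (1.1).** *The variety $U_n$ is affine, and $G$ acts on it with finite stabilizers.*

*Proof.* The condition that $\Gamma(a,b)$ be singular at a given point consists of three independent affine linear equations on $(a,b)$. So the variety of triples $(a,b,p)$ with $p$ a singular point of $\Gamma(a,b)$ is irreducible of dimension $\dim V_n-1$. Its projection to $V_n$ is proper. It has a finite non-empty fibre over $(0,b)$ when $b$ has just one multiple root. Hence its image $V_n\setminus U_n$ is a hypersurface.

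The stabilizer of $(a,b)\in U_n$ maps to the finite group $\mathrm{Aut}\,\Gamma(a,b)$. The kernel consists of scalars fixing $(a,b)$, and is also finite. ∎

The family of curves $\Gamma(a,b)$ is $G$-equivariant. Therefore its monodromy factors as
$$\pi_1(U_n)\to\pi_1(\mathcal W_n)\to \mathrm{Mod}(\Gamma),\tag{1}$$
where $\mathrm{Mod}(\Gamma)$ is the mapping class group of the curve over the base point.

**2. Surfaces with nodal fibres.** Put $d=4n+2$ and
$$P=\{[z_1:\dots:z_d]\in\mathbf P^{d-1}:\ z_1+\dots+z_d=0,\ \ z_1\cdots z_d\ne0\}.$$
This is the complement of $4n+1$ affine hyperplanes in general position in $\mathbf C^{4n}$. By Hattori's theorem **[9]**, it is homotopy equivalent to the $4n$-skeleton of the torus $(S^1)^{4n+1}$ with its standard cell structure. Its universal cover is therefore homotopy equivalent to $\mathbf R^{4n+1}$ with the centres of the unit cubes removed. Thus
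$$\pi_k(P)\cong\pi_k\Big(\bigvee\nolimits_{\mathbf N}S^{4n}\Big),\qquad k\ge2.\tag{2}$$

Let $\widetilde U$ be the variety of tuples $(a,b,p_1,\dots,p_d)$, where $(a,b)\in U_n^\circ$ and the $p_j\in\mathbf P^1$ are distinct zeros of $\Delta$. It is a finite unramified $G$-equivariant cover of $U_n^\circ$. Choose vectors $v_j\in\mathbf C^2$ representing the $p_j$, and set
$$z_j=\frac{a(v_j)}{\prod_{l\ne j}\det(v_j,v_l)}.$$

**Lemma (2.1).** *These formulas define a $G$-invariant morphism $f:\widetilde U\to P$.*

*Proof.* Multiplying one $v_j$ by $c$ multiplies all of $z_1,\dots,z_d$ by $c^{-1}$. An element of $GL(2,\mathbf C)$ multiplies them all by the same power of its determinant.

If $a$ vanished at $p_j$, so would $b$, and $p_j$ would be a multiple zero of $\Delta$. Hence $z_j\ne0$.

Finally, choose coordinates in which $v_j=(t_j,1)$. Then $z_j$ is the residue at $t_j$ of the form $a(t)\,dt/\prod_l(t-t_l)$. This form is regular at infinity because $\deg a\le d-2$. So $\sum z_j=0$. ∎

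**Theorem (2.2).** *For all $n\ge1$ and $k\ge2$, the group (2) is a direct summand of $\pi_k(\mathcal N_n)$.*

*Proof.* Let
$$P'=\{[w_1:\dots:w_d]:\ w_1^2+\dots+w_d^2=0,\ \ w_1\cdots w_d\ne0\}.$$
It is a connected finite cover of $P$ by the map $z_j=w_j^2$. Choose a compact deformation retract $Y$ of $P'$, and normalize $w_1=1$. We construct a continuous map $\sigma:Y\to\widetilde U$ such that $f\circ\sigma$ is homotopic to the restriction of the covering map.

Fix distinct numbers $\tau_1,\dots,\tau_d$. For $w\in Y$ put
$$a_w(t)=\sum_{j=1}^d w_j^2\prod_{l\le d,\ l\ne j}(t-\tau_l).$$
The coefficient of $t^{d-1}$ is zero, so $\deg a_w\le4n$. Also
$$a_w(\tau_j)=w_j^2\prod_{l\le d,\ l\ne j}(\tau_j-\tau_l)\ne0.\tag{3}$$
Since $Y$ is compact, there is a disc around each $\tau_j$ on which no $a_w$ vanishes. On this disc there is a holomorphic square root $r_j(t,w)$ of $-4a_w(t)^3/27$ which is continuous in $w$. Indeed, by (3) we may prescribe its value at $\tau_j$ to be a constant multiple of $w_j^3$.

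We have $6n\ge d$. Choose further distinct points $\tau_{d+1},\dots,\tau_{6n}$ in the disc around $\tau_1$, and put $r_j=r_1$ for $j>d$. Let $b(t)=\prod_{j=1}^{6n}(t-\tau_j)$. Near $\tau_j$, the discriminant of the pair $(\varepsilon^2a_w,b)$ equals
$$27\,(b-\varepsilon^3r_j)(b+\varepsilon^3r_j).$$
Take small disjoint discs around the $6n$ points $\tau_j$. By Rouché's theorem there is $\varepsilon_0>0$ such that, for $0\le\varepsilon\le\varepsilon_0$ and $w\in Y$, each of the two factors has exactly one zero in the $j$-th disc. Call these zeros $t_j^\pm(w,\varepsilon)$. They are continuous in $(w,\varepsilon)$ and equal $\tau_j$ for $\varepsilon=0$. They are distinct for $\varepsilon>0$, because $r_j$ has no zeros. So for $\varepsilon>0$ the discriminant has $12n$ distinct zeros, and we can define
$$\sigma(w)=\big(\varepsilon_0^2a_w,\ b,\ t_1^+(w,\varepsilon_0),\dots,t_d^+(w,\varepsilon_0)\big)\in\widetilde U .$$

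For every $\varepsilon\in[0,\varepsilon_0]$, the numbers
$$\frac{a_w(t_j^+)}{\prod_{l\le d,\ l\ne j}(t_j^+-t_l^+)},\qquad j=1,\dots,d,$$
are non-zero and have sum zero. For $\varepsilon=\varepsilon_0$ they represent $f(\sigma(w))$. For $\varepsilon=0$ they are the $w_j^2$, by (3). This is the required homotopy.

Since $f$ is $G$-invariant, $f\circ\sigma$ factors as
$$Y\to EG\times_G\widetilde U\to P.$$
The composition is an isomorphism on $\pi_k$ for $k\ge2$. The middle space is a covering of $EG\times_GU_n^\circ$, so each of its components has the same higher homotopy groups as $\mathcal N_n$. ∎

**Corollary (2.3).** *The space $\pi_k(\mathcal N_n)\otimes\mathbf Q$ is infinite-dimensional for every $k=l(4n-1)+1$, $l\ge1$. No covering of $\mathcal N_n$ is contractible.*

*Proof.* By Hilton's theorem **[11]**, the basic Whitehead products of weight $l$ are linearly independent in the rational homotopy of a bouquet of $4n$-spheres, and they have degree $l(4n-1)+1$. The second assertion holds because coverings do not change higher homotopy groups. ∎

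**Example (2.4).** The moduli stack of rational elliptic surfaces with $12$ nodal fibres has $\pi_4$ of infinite rank. That of elliptic K3 surfaces with a section and $24$ nodal fibres has $\pi_8$ of infinite rank.

**3. Abelian subgroups and higher homotopy groups.** The map $f$ does not extend over surfaces with cuspidal fibres, where $a$ and $\Delta$ have a common zero. For $\mathcal W_n$ we use the following criterion instead.

**Proposition (3.1).** *Suppose that $\pi_1(\mathcal W_n)$ contains a subgroup $A\cong\mathbf Z^r$ with $r>10n-2$. Then $\pi_k(\mathcal W_n)\otimes\mathbf Q$ is infinite-dimensional for some $k\ge2$.*

*Proof.* In the Borel construction we may replace $G$ by its maximal compact subgroup $H=U(2)/\mu_n$, which is connected of dimension $4$. Put $M=EH\times_HU_n$, and let $\widetilde M$ be its universal cover. Then $\widetilde M$ is the Borel construction of an action of $H$ on a covering of $U_n$. The stabilizers are finite by Lemma (1.1). So $\widetilde M$ has the rational homology of the orbit space, which vanishes in large degrees.

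Suppose the conclusion is false. By Serre's theory of classes of abelian groups **[20]**, all the spaces $H_k(\widetilde M,\mathbf C)$ are then finite-dimensional. Let $e\ge0$ be the top degree in which they are non-zero. The group $A$ has an eigenvector in $H_e(\widetilde M,\mathbf C)$. So there is a character $\chi$ of $A$ such that $H_e(\widetilde M,\mathbf C)\otimes\chi$ has a non-zero invariant.

Regard $\chi$ as a local system on $M_A=\widetilde M/A$. By the Cartan–Leray spectral sequence, $H_k(M_A,\chi)=0$ for $k>r+e$, and
$$H_{r+e}(M_A,\chi)\cong H_r\big(A,H_e(\widetilde M,\mathbf C)\otimes\chi\big)\cong\big(H_e(\widetilde M,\mathbf C)\otimes\chi\big)^A\ne0.$$
Let $E\to M_A$ be the pull-back of the principal $H$-bundle $EH\times U_n\to M$. The Serre spectral sequence gives $H_{r+e+4}(E,\chi)\neq0$.

On the other hand, $E$ is a covering of $EH\times U_n$. The smooth affine variety $U_n$ has the homotopy type of a CW complex of dimension at most $10n+2$ (**[16]**, Theorem 7.2), and so does $E$. Thus $r+e+4\le10n+2$, contrary to the assumption on $r$. ∎

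**4. Three simple singularities.** Let $m\in\{3,4,5\}$. Let $B_m$ be the affine space of pairs $(\alpha,\beta)$ of polynomials in $s$ with
$$\deg\alpha\le m-2,\qquad \deg(\beta-s^m)\le m-2.$$
The curves
$$\xi^3+\alpha(s)\xi+\beta(s)=0$$
form the miniversal deformation of the singularity $\xi^3+s^m=0$. Its type is $D_4$, $E_6$ or $E_8$, and its Milnor number is $\mu=2m-2$. Let $B_m^\circ$ be the set of smooth curves, with base point $o=(0,s^m-1)$. Fix a compact deformation retract $K_m$ of $B_m^\circ$ containing $o$, and let $\widehat K_m\subset B_m$ be its convex hull.

For large $R$, the parts of the curves over $|s|\le R$ form a bundle of compact surfaces over $K_m$. Its fibre $F$ is the Milnor fibre. The bundle of boundaries extends over the convex set $\widehat K_m$, which trivializes it. This defines the geometric monodromy, a homomorphism from $\pi_1(K_m)$ to the mapping class group of $F$ relative to its boundary.

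We use the following classical description **[2,18]**. The group $\pi_1(K_m)$ is the Artin group of the Dynkin diagram. Its standard generators $\sigma_1,\dots,\sigma_\mu$ act by Dehn twists along simple closed curves $e_1,\dots,e_\mu$. Two of these curves meet once transversally if the corresponding vertices are joined, and are disjoint otherwise. The surface $F$ is a regular neighbourhood of their union.

Our three diagrams contain $A_3$, $A_5$ and $A_7$ respectively. So we can number the curves so that $e_1,\dots,e_{\mu-1}$ form a chain. Let $F^j$ be a regular neighbourhood of $e_1\cup\dots\cup e_j$, chosen so that $F^j$ lies in the interior of $F^{j+1}$ and $F^\mu=F$. The curve $e_{j+1}$ meets $e_1\cup\dots\cup e_j$ in one point, so $F^{j+1}$ is obtained from $F^j$ by adding a collar and one band. Hence:

$(*)$ *$F^1$ is an annulus. The closure of $F^{j+1}\setminus F^j$ consists of one pair of pants and possibly some annuli, each of them meeting both $\partial F^j$ and $\partial F^{j+1}$.*

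**Definition.** Let $C$ be a union of disjoint simple closed curves. A *twist along* $C$ is a product of powers of the Dehn twists along all components of $C$, with non-zero exponents of the same sign.

Put
$$g_j=(\sigma_1\cdots\sigma_j)^{2j+2},\qquad j=1,\dots,\mu-1.$$
By the braid relations, $g_j$ commutes with $\sigma_1,\dots,\sigma_j$. By the chain relation (**[8]**, Proposition 4.12), its monodromy is a twist along $\partial F^j$.

The circle acts on $B_m^\circ$ by
$$\lambda\cdot(\alpha,\beta)=\big(\lambda^{2m}\alpha(s/\lambda^3),\ \lambda^{3m}\beta(s/\lambda^3)\big).$$
The orbit of $o$ is the loop $(0,s^m-\lambda^{3m})$, along which the roots of $\beta$ make three full turns. Like any orbit of a circle action, it is central in the fundamental group. We take $K_m$ large enough to contain this loop, and denote the cube of its class by $g_\mu$. The elements $g_1,\dots,g_\mu$ commute pairwise.

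**5. Gluing two singularities at a time.** Let $n\ge2$, and fix $m_1,\dots,m_k\in\{3,4,5\}$ with sum $6n$. Then $k\ge3$. Let $T=(S^1)^{k-3}$, with coordinates $\theta_2,\dots,\theta_{k-2}$, and put
$$t_i=10\,i\prod_{l=\max(i,2)}^{k-2}\theta_l^3,\qquad i=1,\dots,k.$$
Throughout, $i$ denotes an index. We have $|t_i-t_j|\ge10$ for $i\ne j$.

Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)\in[0,1]^k$. The function
$$\prod_{l\ne i}\big((t_i-t_l)^{m_l}-\varepsilon_l^{3m_l}\big)$$
has no zeros on $T\times[0,1]^k$, and depends on the $\theta_l$ only through their cubes. So it has a continuous cube root, which we fix and call $c_i$. Finally, put
$$\rho_{ij}(t)=\Big(\frac{t-t_j}{t_i-t_j}\Big)^{m_j-1},\qquad i\ne j.$$

A *gluing datum* consists of:

(i) points $\theta\in T$ and $\varepsilon\in(0,1]^k$, and a set $I\subset\{1,\dots,k\}$ with one or two elements;

(ii) points $(\alpha_i,\beta_i)\in K_{m_i}$ for all $i$, equal to $o$ for $i\notin I$;

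(iii) polynomials $\rho_i$ for $i\in I$. If $I=\{i,j\}$, then $\rho_i=\rho_{ij}$ and $\rho_j=\rho_{ji}$. If $I=\{i\}$, then $\rho_i$ is any convex combination of $1$ and the $\rho_{ij}$.

In all cases $\rho_i(t_i)=1$. To a gluing datum we assign the polynomials
$$a(t)=\sum_{i\in I}c_i^2\,\rho_i(t)\,\varepsilon_i^{2m_i}\,\alpha_i\Big(\frac{t-t_i}{\varepsilon_i^3}\Big),\qquad
b(t)=\prod_{i=1}^k\varepsilon_i^{3m_i}\,\beta_i\Big(\frac{t-t_i}{\varepsilon_i^3}\Big).\tag{4}$$
Here $\deg a\le7\le4n$, and $b$ is monic of degree $6n$. So $(a,b)\in V_n$.

If all the $(\alpha_i,\beta_i)$ equal $o$, we obtain the pair
$$\Psi(\theta,\varepsilon)=\Big(0,\ \prod_i\big((t-t_i)^{m_i}-\varepsilon_i^{3m_i}\big)\Big).$$
It lies in $U_n$ because $b$ has simple roots. Since $(0,1]^k$ is convex, we can identify the fundamental groups of $U_n$ at all the base points $\Psi(1,\varepsilon)$.

**Lemma (5.1).** *For each $\eta\in(0,1]$ there is $\delta(\eta)\in(0,1]$ with the following property. If $\varepsilon_i\le\delta(\eta)$ for $i\in I$, and $\varepsilon_l\ge\eta$ for $l\notin I$, then the pair (4) lies in $U_n$.*

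*Proof.* Let $R\ge1$ be so large that $|\beta(s)|\ge|s|^m/2$ for $|s|\ge R$ and $(\alpha,\beta)\in\widehat K_m$. We assume $R\varepsilon_i^3\le1$ for $i\in I$. Below, $C$ denotes constants independent of $R$ and of the datum.

The monomial $s^\nu$ of $\alpha_i$ enters (4) with the factor $\varepsilon_i^{2m_i-3\nu}$, and $2m_i-3\nu\ge6-m_i\ge1$. So the coefficients of the $i$-th summand of $a$ are $O(\varepsilon_i)$. We check smoothness over three kinds of regions.

*The annuli $R\varepsilon_i^3\le|t-t_i|\le2$, for $i\in I$.* Write $t-t_i=\varepsilon_i^3s$. We have $|b|\ge C^{-1}|t-t_i|^{m_i}$. The $i$-th summand of $a$ has absolute value at most
$$C\varepsilon_i^{2m_i}|s|^{m_i-2}=C|s|^{m_i/3-2}\,|t-t_i|^{2m_i/3}\le CR^{-1/3}|t-t_i|^{2m_i/3}.$$
If $I=\{i,j\}$, then on the whole disc $|t-t_i|\le2$ the other summand has absolute value at most
$$C\varepsilon_j|t-t_i|^{m_i-1}\le C\varepsilon_j|t-t_i|^{2m_i/3},\tag{5}$$
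because $m_i\ge3$. We now fix $R$ so large that $4|a|^3<27|b|^2$ on the annuli whenever the $\varepsilon_i$, $i\in I$, are small. Then $\Gamma(a,b)$ is smooth and unramified over the annuli.

*The region where $|t-t_i|\ge2$ for all $i\in I$, including $t=\infty$.* As the $\varepsilon_i$, $i\in I$, tend to zero, the pair $(a,b)$ tends uniformly to
$$\Big(0,\ \prod_{i\in I}(t-t_i)^{m_i}\prod_{l\notin I}\big((t-t_l)^{m_l}-\varepsilon_l^{3m_l}\big)\Big).$$
The second polynomial has only simple roots in this compact region, so the limit curve is smooth over it. The remaining parameters range over a compact set, since $\varepsilon_l\ge\eta$. Hence $\Gamma(a,b)$ is smooth over the region when the $\varepsilon_i$, $i\in I$, are small.

*The discs $|t-t_i|\le R\varepsilon_i^3$, for $i\in I$.* Substitute
$$t=t_i+\varepsilon_i^3s,\qquad x=c_i\varepsilon_i^{m_i}\xi,$$
and divide the equation by $c_i^3\varepsilon_i^{3m_i}$. We get an equation $\xi^3+\alpha'(s)\xi+\beta'(s)=0$. Let the $\varepsilon_j$, $j\in I$, tend to zero. Then $\beta'\to\beta_i$ by the definition of $c_i$, and $\alpha'\to\alpha_i$ by (5) and the equality $\rho_i(t_i)=1$. The convergence is uniform on $|s|\le2R$ and in the other parameters. Since $K_{m_i}$ is a compact family of smooth curves, $\Gamma(a,b)$ is smooth over $|s|\le R$ when these $\varepsilon_j$ are small. ∎

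Take $I=\{i\}$, $\theta=1$, $\rho_i=1$, $\varepsilon_i\le\delta(1)$, and $\varepsilon_l=1$ for $l\ne i$. Then (4) gives a map $K_{m_i}\to U_n$, and hence a homomorphism
$$\varphi_i:\pi_1(K_{m_i})\to\pi_1(U_n)$$
which does not depend on $\varepsilon_i$. Let $\varphi_0:\pi_1(T)\to\pi_1(U_n)$ be induced by $\Psi$.

**Proposition (5.2).** *The images of any two of $\varphi_0,\varphi_1,\dots,\varphi_k$ commute with each other.*

*Proof.* Let $i\ne j$ be positive, and put $\delta'=\delta(1)$. Take $I=\{i,j\}$, $\varepsilon_i=\varepsilon_j=\delta'$, and all other $\varepsilon_l=1$. Lemma (5.1) gives a map
$$T\times K_{m_i}\times K_{m_j}\to U_n.$$
It suffices to show that its restrictions to the three factors induce $\varphi_0$, $\varphi_i$ and $\varphi_j$. The restriction to $T$ is $\Psi(\cdot,\varepsilon)$. By symmetry we need only consider $K_{m_i}$, where $\theta=1$ and $(\alpha_j,\beta_j)=o$.

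We deform this restriction in three steps.

1. Decrease $\varepsilon_i$ until it is also at most $\delta(\delta')$. This stays in $U_n$ by Lemma (5.1) with $I=\{i,j\}$ and $\eta=1$.
2. Since $(\alpha_j,\beta_j)=o$, the same pairs $(a,b)$ come from data with $I=\{i\}$ and $\rho_i=\rho_{ij}$. Increase $\varepsilon_j$ from $\delta'$ to $1$.
3. Deform $\rho_i$ linearly to $1$.

The last two steps stay in $U_n$ by Lemma (5.1) with $I=\{i\}$ and $\eta=\delta'$. We arrive at the map defining $\varphi_i$, and the base point has moved only through points $\Psi(1,\varepsilon)$. ∎

Now let $\Gamma$ be the curve over the base point with $\theta=1$ and all $\varepsilon_i=1$. It is the cyclic triple cover
$$x^3+\prod_{i=1}^k\big((t-t_i)^{m_i}-1\big)=0,\qquad t_1=10,\ t_2=20,\ \dots,\ t_k=10k.$$
Let $F_i\subset\Gamma$ be the part over the disc $|t-t_i|\le2$. It is a copy of the Milnor fibre of $\xi^3+s^{m_i}$.

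**Lemma (5.3).** *For $g\in\pi_1(K_{m_i})$, the monodromy of $\varphi_i(g)$ is the geometric monodromy of $g$ on $F_i$, extended by the identity.*

*Proof.* Consider the family defining $\varphi_i$. The first two parts of the proof of Lemma (5.1) did not use the smoothness of the local curves. So, for small $\varepsilon_i$, they apply to all $(\alpha_i,\beta_i)\in\widehat K_{m_i}$. The parts of the curves outside $|s|<R$ therefore form a bundle over this convex set, and that bundle is trivial.

By the third part of the proof, the parts over $|s|\le R$ form a bundle over $K_{m_i}\times[0,\varepsilon_i]$ in the coordinates $(s,\xi)$. Over $K_{m_i}\times\{0\}$ it is the bundle of Milnor fibres from Section 4. Its bundle of boundaries extends over $\widehat K_{m_i}\times[0,\varepsilon_i]$. So the bundles at the two ends are isomorphic, compatibly with the trivializations of their boundaries.

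Finally, at the base point, increasing $\varepsilon_i$ to $1$ moves the branch points radially inside the disc $|t-t_i|<2$. This identifies the part over $|s|\le R$ with $F_i$, up to a collar. ∎

**6. Smooth Weierstrass fibrations.** We keep the notation of Section 5, and put $\mu_i=2m_i-2$. Let $h_l\in\pi_1(T)$ be the cube of the loop along which $\theta_l$ runs once around the circle.

**Proposition (6.1).** *The elements*
$$\varphi_i(g_j)\quad(1\le i\le k,\ 1\le j\le\mu_i),\qquad \varphi_0(h_l)\quad(2\le l\le k-2)$$
*generate a free abelian subgroup of rank $12n-k-3$ in $\pi_1(\mathcal W_n)$.*

*Proof.* There are $\sum(2m_i-2)+k-3=12n-k-3$ elements. They commute, by Section 4 and Proposition (5.2). In view of (1), it is enough to show that their monodromies are independent in $\mathrm{Mod}(\Gamma)$.

Let $F_i^j\subset F_i$ be the subsurfaces from Section 4. By Lemma (5.3), the monodromy of $\varphi_i(g_j)$ is a twist along $\partial F_i^j$ for $j<\mu_i$.

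The other loops lie in the locus $a=0$. There the monodromy commutes with the deck group $\mathbf Z/3$, and lifts the mapping class of the sphere defined by the motion of the roots of $b$. Let $d_i$ be the circle $|t-t_i|=2$. Let $\gamma_l$ be the circle $|t|=10l+5$, which encloses $d_1,\dots,d_l$. Write $D_\gamma$ for the Dehn twist along $\gamma$.

Up to a common inversion, the circle orbit in $K_{m_i}$ gives the mapping class $D_{d_i}^3$. One turn of $\theta_l$ carries the first $l$ groups of roots three times around the origin without rotating the groups themselves. So it gives
$$D_{\gamma_l}^3D_{d_1}^{-3}\cdots D_{d_l}^{-3}.$$
The cube of a Dehn twist along a curve $\gamma$ has a lift which is a twist along the preimage $\tilde\gamma$ of $\gamma$. Two lifts of a mapping class differ by a deck transformation, and so have the same cube. It follows that the monodromy of $\varphi_i(g_{\mu_i})$ is a twist along $\partial F_i=\partial F_i^{\mu_i}$. Likewise, the monodromy of $\varphi_0(h_l)$ is a twist along $\tilde\gamma_l$ multiplied by twists along $\partial F_1,\dots,\partial F_l$.

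Cut $\Gamma$ along all the disjoint multicurves $\partial F_i^j$ and $\tilde\gamma_l$. The pieces inside the $F_i$ are described by $(*)$. The other pieces are unramified covers of pairs of pants, and so have negative Euler characteristic. No piece is a disc. Hence all the curves are essential, and two of them are isotopic only if they are joined by a chain of pieces which are annuli.

Order the multicurves as
$$\partial F_1^1,\dots,\partial F_1^{\mu_1},\ \dots,\ \partial F_k^1,\dots,\partial F_k^{\mu_k},\ \tilde\gamma_2,\dots,\tilde\gamma_{k-2}.$$
We claim that each has a component which is not isotopic to any component of an earlier one. A chain of annuli cannot leave $F_i$, so any component of $\partial F_i^1$ will do. For $\partial F_i^j$ with $j\ge2$, take a component which bounds the pair of pants in $F_i^j\setminus F_i^{j-1}$. A chain of annuli starting from it can only run outwards, through the $\partial F_i^{j'}$ with $j'>j$. Finally, a component of $\tilde\gamma_l$ bounds no annular piece at all. This proves the claim.

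Dehn twists along disjoint, essential, pairwise non-isotopic curves form a basis of a free abelian group (**[8]**, Lemma 3.17). By the claim, the matrix of exponents of our monodromies in this basis has a triangular submatrix of full size with non-zero diagonal. So the monodromies are independent. ∎

**Theorem (6.2).** *For $n\ge2$, the group $\pi_1(\mathcal W_n)$ contains a free abelian group of rank $\lfloor54n/5\rfloor-3$. For $n\ge3$, some higher homotopy group of $\mathcal W_n$ has infinite rank. In particular $\mathcal W_n$ is not aspherical for $n\ge3$.*

*Proof.* Take $k=\lceil6n/5\rceil$. Then $3k\le6n\le5k$, so $6n$ is a sum of $k$ numbers from $\{3,4,5\}$. Proposition (6.1) gives a free abelian subgroup of rank
$$12n-k-3=\lfloor54n/5\rfloor-3=(10n-2)+\big(\lfloor4n/5\rfloor-1\big).$$
For $n\ge3$ this exceeds $10n-2$, and Proposition (3.1) applies. ∎

**Example (6.3).** For $n=3$ take $(m_1,\dots,m_4)=(5,5,4,4)$. The limiting surfaces $y^2=x^3+\prod(t-t_i)^{m_i}$ have singularities $2E_8+2E_6$. Their total Milnor number is $28=\dim\mathcal W_3$, and yet they still move with the cross-ratio of the four points $t_i$. Their resolutions are among the extremal elliptic surfaces which violate the infinitesimal Torelli theorem **[13]**. The four singular points contribute $\mathbf Z^{28}$ to the fundamental group, and the cross-ratio contributes the twenty-ninth generator.

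**Remark (6.4).** For $n=2$ the construction gives rank $18=\dim\mathcal W_2$. By Proposition (3.1), this is the largest rank compatible with the asphericity predicted in **[1]**.

**References**

[1] D. Allcock, *Completions, branched covers, Artin groups and singularity theory*, Duke Math. J. 162 (2013); arXiv:1106.3459.

[2] E. Brieskorn, *Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe*, Invent. Math. 12 (1971), 57–61.

[3] D. Chen, J. Huang, Y. Qiu, F. Yu, *Non-asphericity of strata of genus-one differentials and stability spaces*, arXiv:2606.24135.

[4] P. Deligne, *Les immeubles des groupes de tresses généralisés*, Invent. Math. 17 (1972), 273–302.

[5] M. Falk, R. Randell, *On the homotopy theory of arrangements*, in "Complex Analytic Singularities", Adv. Stud. Pure Math. 8, 1987, pp. 101–124.

[6] B. Farb, E. Looijenga, *Moduli spaces and period mappings of genus one fibered K3 surfaces*, preprint.

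[7] B. Farb, E. Looijenga, *The smooth Mordell–Weil group and mapping class groups of elliptic surfaces*, arXiv:2403.15960.

[8] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton Univ. Press, 2012.

[9] A. Hattori, *Topology of $\mathbf C^n$ minus a finite number of affine hyperplanes in general position*, J. Fac. Sci. Univ. Tokyo 22 (1975), 205–219.

[10] G. Heckman, E. Looijenga, *The moduli space of rational elliptic surfaces*, in "Algebraic Geometry 2000, Azumino", Adv. Stud. Pure Math. 36, 2002, pp. 185–248.

[11] P. Hilton, *On the homotopy groups of the union of spheres*, J. London Math. Soc. 30 (1955), 154–172.

[12] F. Jackson, *How large is the braid monodromy of low-genus Lefschetz fibrations?*, arXiv:2510.04389.

[13] R. Kloosterman, *Extremal elliptic surfaces and infinitesimal Torelli*, Michigan Math. J. 52 (2004); arXiv:math/0210386.

[14] H. Knörrer, *Zum $K(\pi,1)$-Problem für isolierte Singularitäten von vollständigen Durchschnitten*, Compositio Math. 45 (1982), 333–340.

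[15] M. Lönne, *Fundamental groups of moduli stacks of smooth Weierstrass fibrations*, arXiv:0712.3374.

[16] J. Milnor, *Morse Theory*, Ann. Math. Studies 51, Princeton Univ. Press, 1963.

[17] R. Miranda, *The moduli of Weierstrass fibrations over $\mathbf P^1$*, Math. Ann. 255 (1981), 379–394.

[18] B. Perron, J.-P. Vannier, *Groupe de monodromie géométrique des singularités simples*, Math. Ann. 306 (1996), 231–245.

[19] F. Pham, *Remarque sur l'équisingularité universelle*, preprint, Nice, 1970.

[20] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.
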